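\documentclass[envcountsame]{llncs}
\usepackage{times,mathtools,amsfonts}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\En}{\mathit{En}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pmin}{p_\mathit{min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EXP}{\textsc{EXP}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Staying on Budget: Hard to Decide, Easy to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a Markov decision process (MDP) with non-negative integer costs written
in binary, we consider the maximal probability of reaching a target within a
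given budget. Comparing this probability with a threshold was known to be
\PSPACE-hard and in \EXP, and \EXP-hardness was known only for Boolean
combinations of cost inequalities. We prove that the problem is \EXP-complete
for a single inequality, answering a question of Haase and Kiefer. This holds
even with one control state besides the target, and even if the probability
need only be found up to an error given in binary. In contrast, we give a
deterministic fully polynomial-time approximation scheme, which allows cycles
and does not relax the budget. Our lower bound also settles the complexity of
quantile queries and of maximal conditional expectations.
\end{abstract}

\section{Introduction}

A courier who has promised a delivery time cares less about the average
duration of a trip than about the chance of being late. Travel times are
random, and the route can be revised on the way according to the time that is
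left. The courier therefore asks:
\begin{quote}
(I) \emph{Can the parcel be delivered within 48 hours with probability
$\ge 1/2$?}
\end{quote}
Before making any promise, one would ask a \emph{quantile query}:
\begin{quote}
(II) \emph{What is the shortest deadline that can be met with probability
$\ge 1/2$?}
\end{quote}
Often an estimate is good enough:
\begin{quote}
(III) \emph{What is the best probability of meeting the deadline, up to one
percent?}
\end{quote}
Haase and Kiefer~\cite{HK} formalised questions like (I) as the \emph{cost
problem} for Markov decision processes (MDPs) with non-negative integer costs,
where the total cost has to satisfy a Boolean combination of inequalities.
They proved this problem \EXP-complete. Their reduction, however, requires the
total cost to \emph{equal} a given number. It says nothing about (I), where a
lower cost is never worse. For a single inequality they proved
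\PSPACE-hardness and left open whether the problem is in \PSPACE. The same gap
is recorded in~\cite{RRS,PB}, and to our knowledge it has not been narrowed.

Two natural approaches fail, both because runs can be exponentially long.
First, the \PSPACE-hardness proof of~\cite{HK} turns an equality into an
inequality by offering a small chance of success for each unit of cost spent.
As observed there, this cannot be combined with the \EXP-hardness proof: the
scheduler may lose only on paths of doubly exponentially small probability,
which is too little to detect with a threshold of polynomial size. Second, one
could approach (III) by rounding the probabilities in a dynamic program. But an
error is then made in each of exponentially many steps.

\paragraph{Our contribution.}
We overcome both obstacles and show the following.
\begin{itemize}
\item The cost problem is \EXP-complete for a single inequality. Hardness holds
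with one control state besides the target, with threshold $1/2$, and with a
promised gap $\eps$ given in binary (Thm.~\ref{thm-main}).
\item The optimal probability can be approximated deterministically within a
factor $1\pm\eps$, in time polynomial in the input size and $1/\eps$
(Thm.~\ref{thm-fptas}).
\end{itemize}
So the optimal probability can be approximated in time polynomial in $1/\eps$
but, as $\textsc{P}\ne\EXP$, not in time polynomial in $\log(1/\eps)$. We also
obtain \EXP-completeness for the universal cost problem with one inequality,
for quantile queries, and for maximal conditional expectations. In each case
the best previous lower bound was \PSPACE~\cite{HK,BKKW}.

\paragraph{Related Work.}
Quantile queries for MDPs go back to Ummels and Baier~\cite{UB}. For Markov
chains the cost problem lies in the counting hierarchy~\cite{HKL}. With weights
of both signs, it is hard for the Positivity problem for linear
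recurrences~\cite{PB}. Balaji et al.~\cite{BKNPS} proved that it is
\EXP-complete to decide whether a given first action is optimal for a horizon
written in binary. Their reduction compares two optimal values that may be
doubly exponentially close, and it gives no lower bound for comparison with a
threshold.

Our lower bound builds on three earlier ideas. Goldwasser, Kalai and
Rothblum~\cite{GKR} showed that every language in~P has a public-coin
interactive proof whose verifier uses logarithmic space and polynomial time.
We use the exponentially scaled version of this fact. Storing a configuration
in the digits of a counter and letting an opponent challenge a move is familiar
from countdown games~\cite{JSL}, and control states have been encoded in the
counter for robot games~\cite{AR}. The incentive to spend is due
to~\cite{HK}; we replace its linear form by an exponential one.

Approximating monotone value functions by step functions is the basis of the
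schemes of Halman et al.~\cite{HKLOS} for stochastic dynamic programs, whose
running time grows with the number of stages. Related ideas are used for
counting knapsack solutions~\cite{GKMSVV} and for routing with
deadlines~\cite{HN}. Jiang and Zhao~\cite{JZ} handle exponentially many stages
for an expected-cost problem without control states. Li and Yuan~\cite{LY}
round small random sizes while preserving their mean, at the price of a larger
capacity. We use such rounding at a growing scale, which leaves polynomially
many stages, and we prove that no extra budget is needed.

\section{Preliminaries}

\paragraph{Cost Processes.}
We use the model of~\cite{HK}. A \emph{cost process}
$\C=(Q,q_0,t,A,\En,\Delta)$ has a finite set $Q$ of control states, with
initial state $q_0$ and target $t$, and a finite set $A$ of actions. In state
$q$ an action $a$ from the non-empty set $\En(q)\subseteq A$ is chosen. With
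probability $\Delta(q,a)(q',k)$ the process then moves to $q'$ at cost
$k\in\N$. The transitions of positive probability are listed explicitly, with
costs and rational probabilities in binary. A \emph{scheduler} $\sigma$ chooses
the actions, possibly at random and depending on the history, and induces a
probability measure $\P_\sigma$. As in~\cite{HK}, the target is absorbing at
cost~$0$ and is reached almost surely under every scheduler. We assume that all
control states are reachable, and we write $K$ for the total cost.

\paragraph{The cost problem.}
An \emph{atomic cost formula} is an inequality $x\le B$ with $B\in\N$ in
binary. For such formulas the \emph{cost problem} asks whether
$\P_\sigma(K\le B)\ge\tau$ holds for some $\sigma$, where $\tau$ is a given
rational. The \emph{universal cost problem} asks whether it holds for all
$\sigma$. Both are in \EXP~\cite[Prop.~1, Thm.~10]{HK}. Our hardness results
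refer to polynomial-time many-one reductions.

\paragraph{The value function.}
For $b\in\Z$ let $V(q,b)$ be the maximal probability of reaching $t$ from $q$
at cost at most $b$, and let $\val(\C,B):=V(q_0,B)$. The function $V(q,\cdot)$
is non-decreasing and vanishes on negative numbers, and $V(t,b)=1$ for
$b\ge0$. For $q\ne t$ we have the Bellman equation~\cite{Put}
\begin{equation}\label{eq-bellman}
 V(q,b)=\max_{a\in\En(q)}\ \sum_{q',k}\Delta(q,a)(q',k)\,V(q',b-k)\,.
\end{equation}
Let $\pmin$ be the least positive transition probability. If some path from $q$
to $t$ costs at most $b$, then so does a simple path. Hence
\begin{equation}\label{eq-pmin}
 V(q,b)=0\quad\text{or}\quad V(q,b)\ge\pmin^{|Q|}\,,
\end{equation}
and a shortest-path computation tells which case holds.

\section{Atomic Cost Formulas}\label{sec-lower}

In this section we prove the following theorem.

\begin{theorem}\label{thm-main}
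The cost problem for atomic cost formulas is \EXP-complete. Moreover, given a
cost process $\C$ with $Q=\{q_0,t\}$, a budget $B$ and a rational $\eps>0$, all
in binary, it is \EXP-hard to distinguish $\val(\C,B)\ge\frac12$ from
$\val(\C,B)\le\frac12-\eps$.
\end{theorem}
The reduction passes through two intermediate models. We outline it here and
give the full proofs in App.~\ref{app-lower}.

\paragraph{Verifiers.}
A \emph{verifier} has a finite set $\Loc$ of locations, among them $\ell_0$ and
$\ell_\acc$, Boolean registers $1,\ldots,m$ with $m$ in unary, and a list of
\emph{rules} $(\ell,i,v,\mu)$. Here $\ell\in\Loc$, $i$ is a register,
$v\in\{0,1\}$, and $\mu$ is a rational distribution on $\Loc\times\{0,1\}$. A
\emph{configuration} consists of a location and a vector $x\in\{0,1\}^m$;
initially it is $(\ell_0,0^m)$. The rule $(\ell,i,v,\mu)$ is \emph{applicable}
if the location is $\ell$ and $x_i=v$. Applying it draws $(\ell',v')$ from
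$\mu$, moves to $\ell'$ and sets $x_i:=v'$. In each step a \emph{prover}, who
sees the history and may randomise, picks an applicable rule or gives up. The
prover is \emph{accepted} if $\ell_\acc$ is reached.

The next proposition is the scaled version of the result of~\cite{GKR}
mentioned above. We prove it only to keep the paper self-contained.

\begin{proposition}\label{prop-verifier}
Let $\Lang\in\EXP$. From a word $w$ one can compute in polynomial time a
verifier and a number $N$ in binary such that the following holds. If
$w\in\Lang$, some prover is accepted within $N$ steps with probability~$1$. If
$w\notin\Lang$, every prover is accepted with probability at most $1/2$.
\end{proposition}

\paragraph{Dice Games.}
A \emph{die} $a$ is a rational distribution on finitely many positive integers,
its \emph{faces}. A \emph{dice game} $(A,B)$ consists of a finite non-empty set
$A$ of dice and a number $B\ge2$ that is at least as large as every face. A
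player repeatedly chooses a die, depending on the earlier rolls, and rolls it.
We write $k_i$ for the $i$-th face rolled and $S_i:=k_1+\cdots+k_i$. The
\emph{value} of the game is the maximal probability that $S_i=B$ for some~$i$.

\begin{proposition}\label{prop-dice}
Let $\Lang\in\EXP$. From a word $w$ one can compute in polynomial time a dice
game and a rational $\gamma\in(0,1]$, in binary, such that the value is $1$ if
$w\in\Lang$, and at most $1-\gamma$ otherwise.
\end{proposition}
The digits of $B-S_i$ hold a clock and a configuration of the verifier, and
every rule becomes a die. Nothing prevents the player from rolling the die of
an inapplicable rule. However, each roll is \emph{audited} with a small
probability, and an audit ends the simulation. An honest player can then still
reach $B$, whereas a cheating player is left with a negative digit. One
illegal move costs the player a singly exponential probability of winning.
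Since a rejected prover is rejected with constant probability, the gap
$\gamma$ is singly exponential too.

\paragraph{Cost Processes.}
To obtain Thm.~\ref{thm-main} we use the dice as the actions of $q_0$. A face
$k$ costs $k$, after which the process stays in $q_0$ with probability close to
$2^{-k/B}$ and otherwise moves to $t$. If $S$ is the last partial sum not
exceeding $B$, the budget is missed with probability about $2^{-S/B}$. This is
$1/2$ if $S=B$ and noticeably more otherwise.

\paragraph{The Universal Cost Problem.}
A variant of the last step rewards the scheduler for reaching $B$ without
overshooting it. This gives:

\begin{theorem}\label{thm-universal}
The universal cost problem for atomic cost formulas is \EXP-complete, even if
$Q=\{q_0,t\}$ and $\tau=1/2$.
\end{theorem}

\paragraph{Conditional Expectations.}
Consider a finite MDP with non-negative integer rewards on state-action pairs
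and an absorbing state $\mathit{goal}$. Let $\mathit{CE}^{\max}$ be the
supremum, over all schedulers that reach $\mathit{goal}$ with positive
probability, of the expected total reward conditioned on reaching
$\mathit{goal}$. Baier et al.~\cite[Thm.~2]{BKKW} showed that deciding
$\mathit{CE}^{\max}\ge\vartheta$ for a given rational $\vartheta$ is
\PSPACE-hard and in \EXP. Prop.~\ref{prop-dice} closes this gap as well.

\begin{corollary}\label{cor-ce}
Deciding $\mathit{CE}^{\max}\ge\vartheta$ is \EXP-complete.
\end{corollary}

\section{Approximation}\label{sec-approx}

The gap in Thm.~\ref{thm-main} is exponentially small. The next theorem shows
that it cannot be made inverse polynomial.

\begin{theorem}\label{thm-fptas}
Given a cost process $\C$, a budget $B$ in binary and $\eps\in(0,1]$, one can
compute a rational $v$ with $|v-\val(\C,B)|\le\eps\cdot\val(\C,B)$,
deterministically and in time polynomial in the input size and $1/\eps$.
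\end{theorem}
We outline the proof; the details are in App.~\ref{app-approx}. We may assume
that $1/\eps$ is an integer and that $\val(\C,B)>0$. Let $J\ge1$ be least with
$2^J>B$. Fix a positive integer $z$ of polynomial magnitude with
$2^{-z}<\pmin^{|Q|}$. By~\eqref{eq-pmin}, every positive value of $V$ exceeds
$2^{-z}$.

\paragraph{The rounded process.}
Let $m\ge1$. We run $\C$, but assign to each step a \emph{charge} in place of
its cost. A step is \emph{charged} if its charge is positive. A step preceded
by $\ell$ charged steps belongs to \emph{phase} $j=\lfloor\ell/m\rfloor$. If
its cost $k$ is at least $2^j$, its charge is $k$. Otherwise its charge is
$2^j$ with probability $k/2^j$, and $0$ with the remaining probability. The run
stops when it reaches $t$ or the total charge exceeds $B$. It \emph{succeeds}
if it reaches $t$ with total charge at most $B$. Let $W$ be the maximal
probability of success.

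A charged step in phase $J$ exceeds the budget. So a run has at most $mJ+1$
charged steps, however long it is.

\begin{proposition}\label{prop-close}
One can compute a number $m$, bounded by a polynomial in the input size and
$1/\eps$, such that $|W-\val(\C,B)|\le\frac\eps2\,\val(\C,B)$.
\end{proposition}
The reason is as follows. In phase $j$, total charge and total cost differ by
roughly $\sqrt m\,2^j$, while a complete phase consumes at least $m2^j$. A
monotone function with values in $\{0\}\cup[2^{-z},1]$ can be steep in only a
few places. So at some point of each complete phase, a shift of the remaining
budget by about $\sqrt m\,2^j$ hardly changes $V$. At that point we set aside a
margin that absorbs the rounding errors of the next phase.

\begin{proposition}\label{prop-compute}
In time polynomial in the input size, $m$ and $1/\eps$, one can compute a
rational $v$ with $(1-\frac\eps4)W-\frac\eps4 2^{-z}\le v\le W$.
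\end{proposition}
Here we treat the charged steps as the stages of a dynamic program over step
functions, and the uncharged steps by linear programming. Since
$2^{-z}<\val(\C,B)$, the two propositions give
$(1-\eps)\val(\C,B)\le v\le(1+\frac\eps2)\val(\C,B)$, which proves
Thm.~\ref{thm-fptas}.

\section{Quantile Queries}

For a rational $\tau\in(0,1)$, the \emph{$\tau$-quantile} $B_\tau$ of $\C$ is
the least $B$ with $\val(\C,B)\ge\tau$. An upper bound on $B_\tau$ is
computable in polynomial time~\cite[Prop.~2]{HK}.

\begin{corollary}
Given $\C$ and $B$, deciding $B_{1/2}\le B$ is \EXP-complete. In contrast,
given $\C$, $\tau$ and $\eps\in(0,1]$, one can compute a budget $B\le B_\tau$
with $\val(\C,B)\ge(1-\eps)\tau$ in time polynomial in the input size and
$1/\eps$.
\end{corollary}
\begin{proof}
The first claim restates Thm.~\ref{thm-main}. For the second, let $v(b)$ be the
output of Thm.~\ref{thm-fptas} for budget $b$ and error $\eps/2$, and let
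$v(-1):=0$. Bisection between $-1$ and the upper bound on $B_\tau$ finds $B$
with $v(B-1)<(1-\eps/2)\tau\le v(B)$. The first inequality gives
$V(q_0,B-1)<\tau$, so $B\le B_\tau$. The second gives
$\val(\C,B)\ge(1-\eps)\tau$. \qed
\end{proof}

\section{Conclusions and Open Problems}

A single budget constraint already makes the cost problem \EXP-complete, yet
the optimal probability admits a fully polynomial-time approximation scheme.
Our lower bound needs costs in binary. It leaves open the threshold problem
with unit costs and a binary horizon, a variant of which is posed
in~\cite{BKNPS}. Our approximation scheme computes the value only, and it would
be useful to extract a near-optimal scheduler of polynomial size from it. The
exact complexity of the cost problem for Markov chains also remains open.

\appendix
\section{Proofs of Section~\ref{sec-lower}}\label{app-lower}

\subsection{Proof of Prop.~\ref{prop-verifier}}

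We use arithmetisation~\cite{LFKN} and Shen's degree reduction~\cite{Shen},
arranged as a sequence of polynomials in the manner of~\cite{TV}.

\paragraph{The computation.}
Fix a deterministic one-tape Turing machine for $\Lang$. For some $n$
polynomial in $|w|$, we may assume that it stays within the cells
$0,\ldots,2^n-1$, halts within $2^n$ steps on a blank cell~$0$, and then
repeats its last configuration. Write its configuration at time $s$ as a map
$c_s\colon\Z/2^n\Z\to\Gamma$. Here $\Gamma$ is a fixed alphabet whose symbols
also record the state at the position of the head. There are a fixed map
$\lambda\colon\Gamma^3\to\Gamma$ and a symbol $\acc$ such that
\[
 c_{s+1}(u)=\lambda\big(c_s(u-1),c_s(u),c_s(u+1)\big)
 \quad\text{and}\quad w\in\Lang\iff c_{2^n}(0)=\acc\,.
\]

\paragraph{The polynomials.}
Let $D:=3|\Gamma|n^2+n$ and $R:=(n+1)2^n$. The polynomial
$X^{2\cdot3^h}+X^{3^h}+1$ is irreducible over $\F_2$ for every $h$~\cite{vL}.
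So we can construct a field $\F$ of characteristic~$2$ with $|\F|\ge4DR$ whose
elements are bit strings of length $O(n)$. Embed $\Gamma$ in $\F$ so that the
blank is $0$. By interpolation, extend $\lambda$ to a polynomial of total
degree at most $3|\Gamma|$.

Identify cells with vectors in $\{0,1\}^n$, least significant bit first. Adding
and subtracting $1$ modulo $2^n$ are then computed by the maps
$z\mapsto z^+$ and $z\mapsto z^-$ on $\F^n$ given by
\[
 z^+_i=z_i+\prod_{j<i}z_j\,,\qquad z^-_i=z_i+\prod_{j<i}(1+z_j)\,.
\]
Both have degree at most $n$. Let
$F_0(z):=\sum_u c_0(u)\prod_{i}(1+z_i+u_i)$. This polynomial is multilinear and
agrees with $c_0$ on $\{0,1\}^n$. It can be evaluated in polynomial time,
because at most $|w|+1$ summands are non-zero. Define operators
\begin{align*}
 (TF)(z)&:=\lambda\big(F(z^-),F(z),F(z^+)\big)\,,\\
 (L_iF)(z)&:=(1+z_i)\,F(z[i:=0])+z_i\,F(z[i:=1])\,.
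\end{align*}
Obtain $F_1,\ldots,F_R$ from $F_0$ by applying $T,L_1,\ldots,L_n$ in this
order, $2^n$ times over. The operator $L_i$ preserves the values on
$\{0,1\}^n$ and makes the degree in $z_i$ at most~$1$. It raises the degree in
no other variable, and it raises the total degree by at most~$1$. By induction,
$F_{s(n+1)}$ is multilinear and agrees with $c_s$ on $\{0,1\}^n$, and every
$F_j$ has total degree at most $D$. In particular, $w\in\Lang$ if and only if
$F_R(0)=\acc$. For $j\ge1$ we can write
\[
 F_j(z)=G_j\big(z,F_{j-1}(z^{(1)}),F_{j-1}(z^{(2)}),F_{j-1}(z^{(3)})\big)\,,
\]
where the points $z^{(1)},z^{(2)},z^{(3)}$ are computable from $j$ and $z$, and
$G_j$ can be evaluated, in polynomial time.

\paragraph{The protocol.}
Fix distinct $\xi_1,\xi_2,\xi_3\in\F$. The protocol maintains a triple
$(j,z,y)$, which stands for the claim $F_j(z)=y$. Initially it is
$(R,0,\acc)$. While $j\ge1$, do the following.
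\begin{enumerate}
\item Compute the curve $\kappa\colon\F\to\F^n$ of degree at most $2$ with
$\kappa(\xi_e)=z^{(e)}$ for $e=1,2,3$.
\item Let the prover write down a univariate polynomial $\pi$ of degree at most
$2D$. Reject unless $y=G_j(z,\pi(\xi_1),\pi(\xi_2),\pi(\xi_3))$.
\item Draw $\rho\in\F$ uniformly and continue with
$(j-1,\kappa(\rho),\pi(\rho))$.
\end{enumerate}
When $j=0$, accept if and only if $F_0(z)=y$.

If $w\in\Lang$, the prover who always writes $F_{j-1}\circ\kappa$ keeps the
claim true and is accepted. Now suppose that the current claim is false and the
test in step~2 is passed. Then $\pi\ne F_{j-1}\circ\kappa$, so the next claim
is true with probability at most $2D/|\F|$. Hence, if $w\notin\Lang$, every
prover is accepted with probability at most $2DR/|\F|\le1/2$.

The protocol runs on a Turing machine with nondeterministic and coin-tossing
moves and a binary tape of polynomial length $m$. It takes at most
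$N=R\cdot\mathrm{poly}(|w|)$ steps. With $w$ built into its states, this
machine is a verifier of polynomial size. The registers are the tape cells, and
the locations are the pairs of a state and a head position, with the accepting
pairs merged into $\ell_\acc$. \qed

\subsection{Proof of Prop.~\ref{prop-dice}}

Take the verifier and the number $N$ from Prop.~\ref{prop-verifier}. Let
\[
 H:=N+m+1\,,\qquad\alpha:=1/(4H)\,,\qquad\gamma:=\alpha^2/4\,.
\]
We first define a game on vectors and then encode the vectors as numbers.

\paragraph{The vector game.}
A \emph{place} is a location or a pair $(i,v)$ of a register and a bit. Let $P$
be the set of places, and let $e_p\in\Z^P$ be the unit vector of $p\in P$. The
\emph{marking} of a configuration $(\ell,x)$ is $e_\ell+\sum_i e_{(i,x_i)}$.
The game maintains a vector $y$, initially the marking $y_0$ of
$(\ell_0,0^m)$. In each round the player chooses a die, and its outcome is
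subtracted from $y$. The player wins if $y=0$ after exactly $H$ rounds. The
dice are:
\begin{itemize}
\item \emph{idle}, with the single outcome $0$;
\item \emph{discard}$(i,v)$ for each pair $(i,v)$, with the single outcome
$e_{(i,v)}$;
\item \emph{finish}, with the single outcome $e_{\ell_\acc}$;
\item a \emph{rule die} for each rule $(\ell,i,v,\mu)$. With probability
$\alpha$ it is \emph{audited} and has outcome $e_\ell+e_{(i,v)}$. For each
$(\ell',v')$, with probability $(1-\alpha)\mu(\ell',v')$ it has outcome
$e_\ell+e_{(i,v)}-e_{\ell'}-e_{(i,v')}$.
\end{itemize}

Let $w\in\Lang$. The player follows the prover who is surely accepted within
$N$ steps. Until an audit occurs, $y$ is the marking of the current
configuration. If $\ell_\acc$ is reached, she rolls \emph{finish}. After that
roll or after an audit, at most $N+1$ rounds have passed and $y$ is a sum of at
most $m$ vectors $e_{(i,v)}$. She discards these and idles until round~$H$. So
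she wins surely.

Let $w\notin\Lang$. Call the sum of the location entries of $y$ its
\emph{weight}. The weight is initially $1$. It drops by $1$ with each audit and
each \emph{finish}, and it does not change otherwise. We observe:
\begin{quote}
$(*)$ If $y$ has weight $0$ and a negative entry, then the player goes on to
lose with probability at least $\alpha$.
\end{quote}
Indeed, only rule dice can increase an entry, so she must roll one in order to
win. With probability $\alpha$ the first such roll is audited, and the weight
is negative from then on.

Fix a strategy. Track a configuration of the verifier along the play, updating
it at each unaudited roll of a rule die. Stop tracking as soon as one of the
following occurs:
\begin{enumerate}
\item[(a)] the tracked location is $\ell_\acc$;
\item[(b)] the die of an applicable rule is audited;
\item[(c)] the player chooses \emph{finish} or the die of an inapplicable rule;
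\item[(d)] $H$ rounds have passed without (a), (b) or (c).
\end{enumerate}
While we are tracking, $y$ has weight $1$ and is entrywise at most the marking
of the tracked configuration.

The strategy defines a prover, who simulates the idle rounds, discards and
audits privately and gives up in cases (b)--(d). So (a) has probability at most
$1/2$. Case (b) has probability at most $\alpha H=1/4$. Hence (c) or (d) occurs
with probability at least $1/4$. In case (d) the player loses, as the weight
is~$1$. In case (c) the chosen die is \emph{finish}, or it is audited with
probability $\alpha$. The outcome then lowers the weight to $0$ and subtracts
$1$ at a place where the marking is $0$. By $(*)$, the player loses with
conditional probability at least $\alpha^2$ in case (c). Altogether she loses
with probability at least $\alpha^2/4=\gamma$.

\paragraph{The encoding.}
Number the places $0,\ldots,d-1$. Let $\beta:=2H+4$ and
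$\langle y\rangle:=\sum_p y_p\beta^p$. Replace each outcome $u$ by the face
$\beta^d+\langle u\rangle$, and let $B:=H\beta^d+\langle y_0\rangle$. All these
numbers have polynomially many bits.

All outcomes, and $y_0$, have entries in $\{-1,0,1\}$, and such vectors $u$
satisfy $|\langle u\rangle|<2\beta^{d-1}$. So every face lies between $1$
and~$B$. Any $H+1$ faces sum to more than
\[
 (H+1)(\beta^d-2\beta^{d-1})=H\beta^d+2\beta^{d-1}>B\,.
\]
After $s\le H$ rolls we have $B-S_s=(H-s)\beta^d+\langle y\rangle$, where $y$
is the current vector. All coefficients in this base-$\beta$ expression have
absolute value at most $H+1<\beta$. By considering the lowest non-zero
coefficient, we see that $S_s=B$ if and only if $s=H$ and $y=0$. So the dice
game has the same value as the vector game. \qed

\subsection{Proofs of Thms.~\ref{thm-main} and~\ref{thm-universal}}

Only hardness remains to be shown. Take $(A,B)$ and $\gamma$ from
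Prop.~\ref{prop-dice}, and let $\eta:=\gamma/(12B^2)$. We use two elementary
facts. First, for a face $k$, the numbers $2^{-k/B}$ and $e^{-k/B}$ can be
approximated from either side to $r$ bits in time polynomial in $r$ and
$\log B$, by Taylor series. Second, if each of at most $B$ factors in $[0,1]$
changes by at most $\eta$ and stays in $[0,1]$, then their product changes by
at most $B\eta$.

\paragraph{Theorem~\ref{thm-main}.}
For each face $k$ compute a rational $s_k$ with
$2^{-k/B}-\eta\le s_k\le2^{-k/B}$. Then $0<s_k<1$. Let $Q:=\{q_0,t\}$ and
$\En(q_0):=A$, and put
\[
 \Delta(q_0,a)(q_0,k):=a(k)\,s_k\,,\qquad
 \Delta(q_0,a)(t,k):=a(k)\,(1-s_k)\,.
\]
The target is reached almost surely under every scheduler. While the process is
in $q_0$, its history is a sequence of dice and faces. So schedulers correspond
to strategies in the dice game. We can generate a run by first drawing all
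rolls $k_1,k_2,\ldots$ under the strategy, and then letting the process
\emph{survive} the $i$-th roll, that is, stay in $q_0$, independently with
probability $s_{k_i}$.

Let $I$ be the largest index with $S_I\le B$; then $I\le B$. We have $K>B$ if
and only if the process survives the first $I$ rolls. So
$\P_\sigma(K>B)=\E\big[\prod_{i\le I}s_{k_i}\big]$, and therefore
\[
 \E\big[2^{-S_I/B}\big]-B\eta\ \le\ \P_\sigma(K>B)\ \le\
 \E\big[2^{-S_I/B}\big]\,.
\]
If $w\in\Lang$, some strategy achieves $S_I=B$ surely, so
$\val(\C,B)\ge1/2$. If $w\notin\Lang$, every strategy has $S_I\le B-1$ with
probability at least $\gamma$. In that event
$2^{-S_I/B}\ge\frac12 2^{1/B}\ge\frac12+\frac1{3B}$, and in any event
$2^{-S_I/B}\ge\frac12$. Hence
\[
 \P_\sigma(K>B)\ \ge\ \frac12+\frac\gamma{3B}-\frac\gamma{12B}
 \ =\ \frac12+\frac\gamma{4B}\,.
\]
The theorem follows with $\eps:=\gamma/(4B)$. \qed

\paragraph{Theorem~\ref{thm-universal}.}
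Now choose $s_k$ with $2^{-k/B}<s_k\le2^{-k/B}+\eta$. Since
$2^{-1/B}\le1-\frac1{2B}$, we have $s_k<1$. Put
\[
 \Delta(q_0,a)(q_0,k):=a(k)\,s_k\,,\qquad
 \Delta(q_0,a)(t,0):=\sum\nolimits_k a(k)\,(1-s_k)\,.
\]
Let $I$ be the least index with $S_I\ge B$; again $I\le B$. We have $K\ge B$ if
and only if the process survives the first $I$ rolls. So
\[
 \E\big[2^{-S_I/B}\big]\ <\ \P_\sigma(K\ge B)\ \le\
 \E\big[2^{-S_I/B}\big]+B\eta\,.
\]
If $w\in\Lang$, some scheduler achieves $\P_\sigma(K\ge B)>1/2$. If
$w\notin\Lang$, every strategy has $S_I\ge B+1$ with probability at least
$\gamma$, and so
$\P_\sigma(K\ge B)\le\frac12-\frac\gamma{4B}+\frac\gamma{12B}<\frac12$. Thus
$\P_\sigma(K\le B-1)\ge1/2$ holds for all $\sigma$ if and only if
$w\notin\Lang$. This suffices, as \EXP\ is closed under complement. \qed

\subsection{Proof of Cor.~\ref{cor-ce}}

Membership is~\cite[Thm.~2]{BKKW}. For hardness take $(A,B)$ and $\gamma$ from
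Prop.~\ref{prop-dice}. Let $g:=\gamma/(18B)$ and $\xi:=g/(2B)$. Compute
rationals $\theta$ and $s_k$, for each face $k$, with
\[
 B/e-g/2\le\theta\le B/e-g/4\,,\qquad
 e^{-k/B}-g/(4B^2)\le s_k\le e^{-k/B}\,.
\]
From its initial state the MDP moves to $\mathit{goal}$ with probability
$1-\xi$ and to a state $q$ with probability $\xi$. In $q$ the scheduler can
\emph{stop}, which leads to $\mathit{goal}$, or choose a die $a$. With
probability $a(k)s_k$ the die leads to a state $r_k$, and with the remaining
probability to an absorbing state $\mathit{fail}$. The only action in $r_k$
returns to $q$ with reward $k$. All other rewards are $0$.

Fix a scheduler. Let $U$ be the expected total reward from $q$, where runs that
miss $\mathit{goal}$ count as $0$. Since $\mathit{goal}$ is reached with
probability at least $1-\xi$, the conditional expectation lies between $\xi U$
and $\xi U/(1-\xi)$.

If $w\in\Lang$, the scheduler can hit $B$ in the dice game and then stop. This
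gives $U\ge B(1/e-g/(4B))\ge\theta$, so $\mathit{CE}^{\max}\ge\xi\theta$.

Let $w\notin\Lang$. Generate runs as in the proof of Thm.~\ref{thm-main}, and
let $S$ be the sum of the rolls at which the scheduler would stop. Then
$U\le\E[f(S)]$, where $f(x):=xe^{-x/B}$ and $f(\infty):=0$. The function $f$
increases up to its maximum $f(B)=B/e$ and decreases afterwards. On
$[B/2,3B/2]$ we have $f''\le-1/(9B)$. So $f(x)\le B/e-1/(18B)$ for all
$x\in\N\cup\{\infty\}$ other than $B$. As $S\ne B$ with probability at least
$\gamma$, we get $U\le B/e-g\le\theta-g/2$. Finally, $\theta<B$ implies
$\theta-g/2<(1-\xi)\theta$. Hence
$\mathit{CE}^{\max}\le\xi(\theta-g/2)/(1-\xi)<\xi\theta$. \qed

\section{Proofs of Section~\ref{sec-approx}}\label{app-approx}

\subsection{Proof of Prop.~\ref{prop-close}}

Let $n:=|Q|$ and define the integers
\begin{align*}
 d&:=8(J+1)/\eps\,, & r&:=z+\lceil\log_2(8J/\eps)\rceil\,, & Y&:=zd\,,\\
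 g&:=25nY(J+1)\,, & C&:=4rg\,, & m&:=25nYrg\,.
\end{align*}
They are polynomially bounded in the input size and $1/\eps$. We have
$m>6CYn$, and a run has at most $m(J+1)=rg^2$ charged steps.

We allow schedulers for the rounded process to see the true costs as well as
the charges. This does not increase $W$. Indeed, the control state, the total
charge and the number of charged steps form the state of an MDP whose
transition probabilities do not depend on the earlier true costs.

After $i$ steps, let $q_i$ be the control state, let $b_i$ be $B$ minus the
total cost, and let $c_i$ be $B$ minus the total charge. A step $i$ of phase
$j$ is a \emph{deviation} if $|b_i-c_i|>C(2^j-1)$.

\begin{lemma}\label{lem-deviation}
Under every scheduler, the probability that a deviation occurs is at most
$\varphi:=2Je^{-r}$.
\end{lemma}
\begin{proof}
In phase $0$ charges equal costs, so there is no deviation. Fix
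$j\in\{1,\ldots,J\}$ and $\theta\in\{1/g,-1/g\}$. Let $N_i$ be the number of
charged steps among the first $i$ steps, and let
\[
 Z_i:=\exp\big(\theta(b_i-c_i)/2^j-\theta^2N_i\big)\,,
\]
frozen when phase $j$ ends or the run stops. We claim that $Z$ is a
supermartingale. Consider a step of phase $j'\le j$, and condition on its cost
$k$. If $k\ge2^{j'}$, then $Z$ is multiplied by $e^{-\theta^2}\le1$. Otherwise
let $p:=k/2^{j'}$ and $u:=\theta2^{j'-j}$. As $|u|\le|\theta|\le1/2$, we have
$e^{u-\theta^2}\le e^{u-u^2}\le1+u$. So the expected factor is
\[
 e^{-up}\big(1-p+p\,e^{u-\theta^2}\big)\ \le\ e^{-up}(1+up)\ \le\ 1\,.
\]
This proves the claim. By the maximal inequality for non-negative
supermartingales, $Z$ reaches $e^r$ with probability at most $e^{-r}$. If this
happens for neither sign of $\theta$, then throughout phase $j$
\[
 |b_i-c_i|\ <\ 2^jg\,(r+N_i/g^2)\ \le\ 2^j\cdot2rg\ =\ C2^{j-1}\ \le\
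 C(2^j-1)\,.
\]
A union bound over $j$ and $\theta$ completes the proof. \qed
\end{proof}

Call a pair $(q,c)\in Q\times\Z$ \emph{$j$-flat} if
\[
 V(q,c+3C2^j)\ \le\ (1+1/d)\,V(q,c-3C2^j)\,.
\]

\begin{lemma}\label{lem-flat}
If a run has $m$ charged steps in phase $j$, then $(q_i,c_i)$ is $j$-flat for
at least one such step $i$.
\end{lemma}
\begin{proof}
Suppose not, and write $s:=3C2^j$. Since $m>6CYn$, more than $6CY$ of these
steps lead to the same control state $q$. Their values $c_i$ differ pairwise by
at least $2^j$. Taking every $6C$-th value gives $c^0<c^1<\cdots<c^Y$ with gaps
of at least $2s$, such that no pair $(q,c^h)$ is $j$-flat. In particular
$V(q,c^0+s)$ is positive, so it exceeds $2^{-z}$. For $h<Y$, monotonicity gives
\[
 V(q,c^{h+1}+s)\ >\ (1+1/d)\,V(q,c^{h+1}-s)\ \ge\ (1+1/d)\,V(q,c^h+s)\,.
\]
Hence $V(q,c^Y+s)>2^{-z}(1+1/d)^{zd}\ge1$, which is impossible. \qed
\end{proof}

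\paragraph{The margin.}
Let $T$ be the first time at which the run stops or a deviation occurs. It is
almost surely finite, because $t$ is reached almost surely. For $i\le T$ we
define a \emph{level} $h_i$, starting with $h_0:=0$. Call step $i$, of phase
$j$, a \emph{raise} if it is the first charged step of that phase for which
$(q_i,c_i)$ is $j$-flat, and it is not a deviation. Put $h_i:=h_{i-1}+1$ at a
raise and $h_i:=h_{i-1}$ otherwise. The \emph{margin} is $x_i:=C(2^{h_i}-1)$.

By Lem.~\ref{lem-flat}, every phase completed before time $T$ contains exactly
one raise. So in phase $j$ the level is $j$ before the raise and $j+1$ from
then on. In particular $h_i\le J+1$, and
\begin{equation}\label{eq-margin}
 |b_T-c_T|\le x_T\quad\text{if no deviation occurs.}
\end{equation}
If step $i$ is the raise of phase $j$, then the four numbers $b_i\pm x_{i-1}$
and $b_i\pm x_i$ lie within $C(2^j-1)+C(2^{j+1}-1)\le3C2^j$ of $c_i$. Flatness
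and monotonicity then give
\begin{align}
 V(q_i,b_i+x_i)&\le(1+1/d)\,V(q_i,b_i+x_{i-1})\,,\label{eq-up}\\
 V(q_i,b_i-x_{i-1})&\le(1+1/d)\,V(q_i,b_i-x_i)\,.\label{eq-down}
\end{align}
Write $\omega:=(1+1/d)^{J+1}$ and $V_0:=\val(\C,B)$.

\paragraph{The upper bound on $W$.}
Fix any scheduler, and let
\[
 X_i:=(1+1/d)^{-h_i}\,V(q_i,b_i+x_i)\,,
\]
stopped at time $T$. By~\eqref{eq-up}, at every step
$X_i\le(1+1/d)^{-h_{i-1}}V(q_i,b_i+x_{i-1})$. By~\eqref{eq-bellman}, the
conditional expectation of the right-hand side given the first $i-1$ steps is
at most $X_{i-1}$. So $X$ is a bounded supermartingale, and
$\E[X_T]\le X_0=V_0$. If the run succeeds without a deviation, then $q_T=t$,
and $b_T+x_T\ge c_T\ge0$ by~\eqref{eq-margin}. In that event $X_T\ge1/\omega$.
With Lem.~\ref{lem-deviation} we obtain $W\le\omega V_0+\varphi$.

\paragraph{The lower bound on $W$.}
Consider a scheduler that, at each time $i<T$, chooses an action attaining the
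maximum in~\eqref{eq-bellman} for $(q_i,b_i-x_i)$. Let
\[
 X'_i:=(1+1/d)^{h_i}\,V(q_i,b_i-x_i)\,,
\]
stopped at time $T$. By~\eqref{eq-down}, at every step
$X'_i\ge(1+1/d)^{h_{i-1}}V(q_i,b_i-x_{i-1})$. By the choice of action, the
right-hand side has conditional expectation $X'_{i-1}$. So $X'$ is a
submartingale with values in $[0,\omega]$, and $\E[X'_T]\ge V_0$. If the run
fails without a deviation, then $b_T-x_T\le c_T<0$ by~\eqref{eq-margin}, and so
$X'_T=0$. With Lem.~\ref{lem-deviation} we obtain $V_0\le\omega(W+\varphi)$.

\medskip
Finally, $\omega\le e^{\eps/8}\le1+\eps/4$ and
$\varphi\le\frac\eps4 2^{-z}\le\frac\eps4V_0$. The two bounds therefore give
$(1-\eps/2)V_0\le W\le(1+\eps/2)V_0$. \qed

\subsection{Proof of Prop.~\ref{prop-compute}}

Let $\Lambda:=mJ+1$. We consider functions
$f\colon Q\times\{0,\ldots,B\}\to[0,1]$, extended by $0$ to negative second
arguments. For $\ell<\Lambda$, let $W_\ell(q,c)$ be the maximal probability of
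success from control state $q$ with remaining budget $c$ after $\ell$ charged
steps. Let $W_\Lambda:=0$. Then $W=W_0(q_0,B)$.

For $\ell<\Lambda$, define $(\Phi_\ell f)(q,c)$ as the maximal expected payoff
in the following MDP. Start in $q$ and use the charges of phase
$\lfloor\ell/m\rfloor$. If $t$ is reached without a charged step, the payoff
is~$1$. Otherwise stop at the first charged step. If that step leads to $q'$
and has charge $k$, the payoff is $f(q',c-k)$. We have
$W_\ell=\Phi_\ell W_{\ell+1}$. This includes the case $\ell=mJ$, where every
positive charge exceeds $B$.

The following properties are immediate from the definition.
\begin{itemize}
\item If $f$ is non-decreasing in $c$, then so is $\Phi_\ell f$.
\item If $af-\zeta\le f'\le f$, with $0\le a\le1$ and $\zeta\ge0$, then
$a\Phi_\ell f-\zeta\le\Phi_\ell f'\le\Phi_\ell f$.
\item For fixed $c$, the MDP has $|Q|$ non-terminal states at most. So
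$(\Phi_\ell f)(q,c)$ can be computed exactly in polynomial time, by linear
programming~\cite{Put}, from polynomially many values of $f$.
\end{itemize}

Let $\delta:=\eps/(4\Lambda)$, $a:=1-\delta$ and $\zeta:=\delta2^{-z}$. Let $I$
be least with $a^I\le\zeta$. Then $I=O(\delta^{-1}\log(1/\zeta))$ is
polynomially bounded. For $x\in[0,1]$, let $[x]$ be the largest element of
$\{0,a^I,\ldots,a,1\}$ that is at most $x$. This number has polynomially many
bits and satisfies $ax-\zeta\le[x]\le x$.

Put $f_\Lambda:=0$ and $f_\ell:=[\Phi_\ell f_{\ell+1}]$ for
$\ell=\Lambda-1,\ldots,0$. Each function $f_\ell(q,\cdot)$ is non-decreasing
and takes at most $I+2$ values, so we can store it by its breakpoints. Given
$f_{\ell+1}$, each breakpoint is found by binary search over $c$, using $O(J)$
linear programs. Thus $f_0$ is computed in polynomial time. By downward
induction on $\ell$,
\[
 a^{\Lambda-\ell}\,W_\ell-(\Lambda-\ell)\,\zeta\ \le\ f_\ell\ \le\ W_\ell\,.
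\]
Since $a^\Lambda\ge1-\eps/4$ and $\Lambda\zeta=\frac\eps4 2^{-z}$, the number
$v:=f_0(q_0,B)$ is as required. \qed

\end{document}
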